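\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\title{Derived Hecke eigenforms and the $K(2)$-local sphere.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition-proposition}[prop]{Definition-Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{observation}[prop]{Observation}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Ell}{\mathit{Ell}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MS}{\mathbb{S}}
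\newcommand{\bS}{\overline{\mathbb{S}}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\new}{\mathrm{new}}

\begin{document}

\begin{abstract}
Let $p\geq 5$. We prove that Hecke operators on elliptic homology detect all of $K(2)$-local stable homotopy. For every finite complex of type $2$, the entire $K(2)$-local Adams--Novikov $E_2$-term is a natural direct summand of the derived Hecke eigenforms on that complex, at a suitable level $\Gamma_0(\ell q)$. We deduce that the $K(2)$-local sphere is a retract of Behrens's spectrum $Q$, provided that $Q$ is formed with isogenies of all degrees prime to $p$. The first statement fails at level one, and the second fails for every finite set of isogeny primes. The proof uses $K_2(\QQ)$, the Eisenstein ideal and a Taylor--Wiles prime to realize the fundamental class of the Morava stabilizer group, modulo any power of $p$, by a cycle of rational quaternions.
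\end{abstract}
\maketitle

\tableofcontents

\section{Introduction.}

At chromatic height one, stable homotopy theory reduces to an eigenvector problem. For odd $p$, the $K(1)$-local sphere is the fiber of $\Psi^r-1$ on $p$-adic $K$-theory, where $r$ is a topological generator of $\ZZ_p^\times$ \cite{Bousfield}. So $K(1)$-local homotopy groups are assembled from eigenvectors and derived eigenvectors of Adams operations.

At height two, the natural operations are Baker's Hecke operators on elliptic homology \cite{Baker90}, and one would like to know how much homotopy theory they see. Baker used them to recover the Adams--Novikov $1$-line \cite{Baker99}. Candelori and Salch \cite{CS} defined \emph{derived Hecke eigenforms} as Hochschild cohomology classes of the Hecke algebra, and found the $1$-line among those of degree one. They asked whether Hochschild cohomology in higher degrees has summands of topological meaning, and they left higher levels aside.

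Behrens \cite{Behrens06,Behrens07} approached the same problem through a spectrum $Q(\ell)$, built from topological modular forms and $\ell$-power isogenies. It comes from a subgroup of the Morava stabilizer group which is dense for suitable $\ell$ \cite{BL}, and it detects the divided $\beta$-family for $p\geq5$ \cite{Behrens09}. But at these primes the $K(2)$-local Adams--Novikov $E_2$-term extends to filtration $4$, and $Q(\ell)$ sees nothing above filtration $2$. Behrens conjectured that it is only half of the $K(2)$-local sphere. Baker \cite{BakerIsog} did describe the $E_2$-term using isogenies, but only after completing them $p$-adically, which reinstates the continuous cohomology of the stabilizer group.

We show that the uncompleted Hecke operators already see everything. Fix a prime $p\geq 5$ and a cofinite set of primes $P$ not containing $p$. Let $E$ be Morava $E$-theory of height two, and let $\GG_2$ be the extended Morava stabilizer group. Write $\Ell^N_*$ for $p$-local elliptic homology of level $\Gamma_0(N)$, write $\A_N$ for its Hecke algebra at the primes of $P$, and write $\lambda$ for the eigencharacter of the constant modular form $1$. The results and the main ideas are as follows.
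\begin{itemize}
\item Section \ref{sec:alg} is algebraic. It maps the cohomology of the Morava stabilizer group to derived eigenforms on a definite quaternion algebra. Proposition \ref{prop:criterion} shows that this map splits, for all coefficient modules killed by $p^k$, as soon as one homology class of degree three can be lifted.

\item Section \ref{sec:review} recalls the arithmetic we need, and Section \ref{sec:cycle} constructs the lift. Two commuting quaternions of prime norms $\ell$ and $q$ give a $2$-cycle whose symbol in $K_2(\QQ)$ has order $p^k$. The Eisenstein ideal shows that $p^k$ times this cycle bounds, which gives a $3$-cycle modulo $p^k$. Global reciprocity shows that the $3$-cycle has a unit as its $p$-adic regulator, and so it is a fundamental class.

\item Theorem \ref{thm:main} is the main result. \emph{For each $k$ there are infinitely many levels $N=\ell q$ such that, for every finite spectrum $X$ of type $2$ with $p^kMU_*X=0$, and for all $s$ and $t$, there is a naturally split injection}
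\[ H^s(\GG_2,E_tX)\longrightarrow HH^s\big(\A_N;\Ell^N_t(X)^\lambda\big).\]
The source is the $E_2$-term for $L_{K(2)}X$. For a generalized Moore spectrum it is $\pi_*L_{K(2)}X$ itself. By Corollary \ref{cor:all}, every Adams--Novikov class of any finite complex which is nonzero $K(2)$-locally gives a nonzero derived eigenform at some level.

\item Theorem \ref{thm:retract} is the corresponding statement about spectra. Let $Q(P)$ be the $K(2)$-local version of Behrens's spectrum, formed with the isogenies at all primes of $P$. \emph{The unit $L_{K(2)}S^0\to Q(P)$ has a retraction.}

\item Section \ref{sec:sharp} shows that the hypotheses are needed. Level one misses a class in $\pi_{-3}L_{K(2)}V(1)$. No finite set of primes gives a retraction. With coefficients modulo $p^k$, one must use a prime congruent to $1$ modulo $p^k$.
\end{itemize}

Several ingredients have precedents. The splitting argument imitates the classical one for degree one maps of manifolds. Calegari \cite{Calegari} relates the homology of $p$-adic groups to $K_3(\ZZ_p)$ and Galois cohomology in the stable range, and Calegari and Venkatesh \cite{CV} use $K_2$ as a source of Eisenstein homology classes. Our bound on the Eisenstein ideal follows Mazur's method \cite{Mazur}, which Ohta \cite{Ohta} and Yoo \cite{Yoo} applied at squarefree level. The prime $\ell$ is chosen in the manner of Taylor and Wiles \cite{TW}.

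As in \cite{CS}, the primes $2$ and $3$ are excluded. We do not compute the complementary summands, and we do not address Behrens's conjecture on $Q(\ell)$.

Throughout, $N$ is a squarefree integer with prime factors in $P$, and $\nu_p$ is the $p$-adic valuation. Homology and cohomology of profinite groups are continuous. The groups $\Gamma$ and $\bG$ below are always discrete.

\section{Derived eigentheory at level $N$.}\label{sec:alg}

\subsection{The Hecke algebra.}

For $r\in P$ with $r\nmid N$, let $\mathcal L_r$ be the set of lattices in $\QQ_r^2$. For $r\mid N$, let $\mathcal L_r$ be the set of pairs of lattices $L_0\subset L_1$ of index $r$. The restricted product $\mathsf G=\prod'_{r\in P}GL_2(\QQ_r)$ acts transitively on the restricted product $\mathcal L=\prod'_{r\in P}\mathcal L_r$. Put $\LL=\ZZ_{(p)}[\mathcal L]$.

\begin{definition}
The \emph{Hecke algebra} $\A_N$ is the ring of $\mathsf G$-equivariant endomorphisms of $\LL$, written on the right. Let $\deg:\LL\to\ZZ_{(p)}$ be the sum of the coefficients. The character $\lambda:\A_N\to\ZZ_{(p)}$ is defined by $\deg(xa)=\lambda(a)\deg(x)$. We also write $\lambda$ for the corresponding $\A_N$-module of rank one.
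\end{definition}

This is the usual double coset algebra of $\Gamma_0(N)$. It is the restricted tensor product of local algebras $\A^{(r)}$. We use the following elements.
\begin{itemize}
\item For $r\nmid N$, the central element $T_r$ sends a lattice to the sum of the $r+1$ lattices containing it with index $r$. We have $\lambda(T_r)=1+r$.
\item For any $r\in P$, the central element $\Psi_r$ scales lattices by $r^{-1}$. We have $\lambda(\Psi_r)=1$.
\item For $r\mid N$ with $r\not\equiv-1\pmod p$, the idempotent $e_r$ sends a pair to the average of the $r+1$ pairs with the same $L_0$. The idempotent $e_r'$ does the same with $L_1$. We have $\lambda(e_r)=\lambda(e_r')=1$.
\end{itemize}
The algebra $\A_1=\ZZ_{(p)}[T_r,\Psi_r^{\pm1}:r\in P]$ is commutative. At primes dividing $N$, the algebra $\A_N$ contains both the $U$-operators and the Atkin--Lehner operators, so it is not commutative there.

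\begin{definition}[after \cite{CS}]
For a left $\A_N$-module $M$, let $M^\lambda$ be the bimodule whose right action is through $\lambda$. The \emph{derived eigenforms} in $M$ are the elements of
\[HH^s(\A_N;M^\lambda)\cong\Ext^s_{\A_N}(\lambda,M).\]
\end{definition}

\begin{observation}\label{obs:delta}
An effaceable cohomological $\delta$-functor is universal: a natural map out of it in degree zero extends uniquely to a morphism of $\delta$-functors. We apply this to group cohomology, which is effaced by coinduced modules, and to comodule $\Ext$, which is effaced by extended comodules.
\end{observation}

\subsection{Quaternionic modular forms.}

Fix a supersingular elliptic curve $C$ over $\FF_p$, and regard it over $\FF_{p^2}$. There its Frobenius is $-p$, so all its endomorphisms and all its finite subgroups of order prime to $p$ are defined over $\FF_{p^2}$. The ring $\OO=\mathrm{End}(C)$ is a maximal order in the quaternion algebra $D$ ramified at $p$ and $\infty$. Put
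\[\Gamma=\Gamma_P=\OO[P^{-1}]^\times,\qquad \MS=(\OO\otimes\ZZ_p)^\times,\qquad \bG=\Gamma/\ZZ[P^{-1}]^\times,\qquad \bS=\MS/\ZZ_p^\times .\]
Then $\MS$ is the automorphism group of the formal group of $C$, and $\GG_2=\MS\rtimes\Gal$, where $\Gal=\Gal(\FF_{p^2}/\FF_p)$.

A choice of bases of the Tate modules of $C$ maps $\Gamma$ to $\mathsf G$. A point $x\in\mathcal L$ then amounts to a curve $C_x$ with a $\Gamma_0(N)$-structure, together with a quasi-isogeny $C\to C_x$ of degree in $\ZZ[P^{-1}]^\times$. By strong approximation, $\Gamma\backslash\mathcal L$ is the finite set of geometric isomorphism classes of supersingular curves with $\Gamma_0(N)$-structure \cite{Voight}. The stabilizers are the automorphism groups of these curves, and have order dividing $24$. Hence $\LL$ is a finitely generated projective $\ZZ_{(p)}[\Gamma]$-module. Its module of coinvariants $B_N=\LL_\Gamma$ is the \emph{Brandt module}.

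\begin{definition-proposition}\label{dp:h}
For a $\ZZ_{(p)}[\Gamma]$-module $V$, let $\mathcal F_N(V)$ be the left $\A_N$-module $\Hom_\Gamma(\LL,V)$. For discrete $p$-power torsion $\MS$-modules $V$, there is a unique morphism of $\delta$-functors
\[h:H^s(\MS,V)\longrightarrow HH^s\big(\A_N;\mathcal F_N(V)^\lambda\big)\]
which sends an invariant vector to the constant function with that value. It factors through the restriction $H^s(\MS,V)\to H^s(\Gamma,V)$.
\end{definition-proposition}
\begin{proof}
The functor $\mathcal F_N$ is exact, and constant functions are $\lambda$-eigenvectors. Apply Observation \ref{obs:delta} to $\MS$ and to $\Gamma$.
\end{proof}

\subsection{A criterion for splitting.}

Suppose that no prime factor of $N$ is $-1$ modulo $p$. Let $\Sigma\subset P$ be a finite set of primes not dividing $N$. Consider the following complexes of projective left $\A^{(r)}$-modules, in homological degrees $1$ and $0$:
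\[\mathcal K^{(r)}=\begin{cases}
\A^{(r)}\xrightarrow{\ a\mapsto(-ae_r,\,ae_r')\ }\A^{(r)}e_r\oplus\A^{(r)}e_r' & \text{if } r\mid N,\\
\A^{(r)}\xrightarrow{\ T_r-1-r\ }\A^{(r)} & \text{if } r\in\Sigma,\\
0\longrightarrow \A^{(r)} & \text{otherwise.}\end{cases}\]
Each is augmented by applying $\lambda$ to every summand in degree zero and adding. Their restricted tensor product $\mathcal K$ is a bounded complex of finitely generated projective $\A_N$-modules, with an augmentation $\mathcal K\to\lambda$.

Let $\CC$ be the complex of $\ZZ[P^{-1}]^\times$-coinvariants of $\LL\otimes_{\A_N}\mathcal K$. It is a bounded complex of finitely generated projective $\ZZ_{(p)}[\bG]$-modules, augmented to $\ZZ_{(p)}$. For $R=\ZZ/p^k$, the augmentation gives maps
\begin{equation}\label{eq:degree}
H_3(\CC_{\bG}\otimes R)\longrightarrow H_3(\bG,R)\longrightarrow H_3(\bS,R).
\end{equation}

The group $\bS$ has no $p$-torsion. Indeed, if $x$ represents an element of order $p$, then $x/\bar x$ is a primitive $p$th root of unity in a quadratic extension of $\QQ_p$, which is impossible for $p\geq5$. By the theorems of Lazard and Serre \cite{SW}, $\bS$ is a Poincar\'e duality group of dimension $3$ at $p$. It is orientable, since its adjoint action has determinant one. In particular, $H_3(\bS,R)\cong R$.

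\begin{prop}\label{prop:criterion}
Suppose that the composite \eqref{eq:degree} is surjective. Then, on discrete $\MS$-modules $V$ killed by $p^k$, there is a morphism of $\delta$-functors
\[\rho:HH^*\big(\A_N;\mathcal F_N(V)^\lambda\big)\longrightarrow H^*(\MS,V)\]
with $\rho\circ h=\mathrm{id}$.
\end{prop}
\begin{proof}
Put $\Lambda=R[[\MS]]$ and $\bL=R[[\bS]]$. Both rings are Noetherian. Poincar\'e duality says that $R$ is a perfect $\bL$-module and that $\mathrm{RHom}_{\bL}(R,\bL)\simeq R[-3]$, with trivial action. So for any complex $Y$ of $\bL$-modules there is a natural isomorphism
\[\Hom_{D(\bL)}(R,Y)\cong H_3(R\otimes^{\mathrm L}_{\bL}Y).\]
Apply this to the augmentation $\bL\otimes_{\bG}\CC\to R$. The induced map on the right-hand side is \eqref{eq:degree}. So the identity of $R$ lifts, that is, the augmentation has a section in $D(\bL)$. By restriction of scalars it has a section in $D(\Lambda)$.

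We now account for the center. Choose a prime $g\in P$ which topologically generates $\ZZ_p^\times$, and let $\mathcal K'$ be the cone of $\Psi_g-1$ on $\mathcal K$. It is again augmented to $\lambda$. Put
\[\CC'=\Lambda\otimes_\Gamma\LL\otimes_{\A_N}\mathcal K'.\]
The operator $\Psi_g$ acts on $\LL$ as the central element $g^{-1}\in\Gamma$, and the sequence
\[0\to\Lambda\xrightarrow{\,g^{-1}-1\,}\Lambda\to\bL\to0\]
is exact. So there is a quasi-isomorphism $\CC'\to\bL\otimes_{\bG}\CC$ compatible with the augmentations. Hence $\CC'\to R$ has a section $\sigma$ in $D(\Lambda)$.

By adjunction, $\Hom_{\A_N}(\mathcal K',\mathcal F_N(V))=\Hom_\Lambda(\CC',V)$. Let $\rho$ be the composite
\[\Ext^s_{\A_N}(\lambda,\mathcal F_N(V))\to H^s\Hom_\Lambda(\CC',V)\xrightarrow{\ \sigma^*\ }\Ext^s_\Lambda(R,V)=H^s(\MS,V),\]
where the first map is induced by $\mathcal K'\to\lambda$. This is a morphism of $\delta$-functors. Since $\sigma$ is a section, $\rho\circ h$ is the identity in degree zero. By Observation \ref{obs:delta}, it is the identity in all degrees.
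\end{proof}

\section{Review of $K$-theory and the Eisenstein ideal.}\label{sec:review}

\subsection{$K_2$, $K_3$, and a regulator.}

Let $R=\ZZ/p^k$. We use four standard facts. For the first three, see \cite[Chapters III, IV and VI]{Weibel}.
\begin{enumerate}
\item[(K1)] Let $A$ be a local ring or a localization of $\ZZ$. The Hurewicz maps identify $K_i(A)_{(p)}$ with $H_i(SL(A),\ZZ_{(p)})$ for $i=2,3$. They identify $K_3(A;R)$ with $H_3(SL(A),R)$, compatibly with Bocksteins. Here we use that $p$ is odd.
\item[(K2)] Let $A=\ZZ[S^{-1}]$ for a set of primes $S$. Then $K_3(A)_{(p)}=0$, because $K_3(\ZZ)=\ZZ/48$. The tame symbols identify $K_2(A)_{(p)}$ with $\bigoplus_{r\in S}(\FF_r^\times)_{(p)}$. So the Bockstein is an isomorphism
\[K_3(A;R)\cong\bigoplus_{r\in S}\FF_r^\times[p^k].\]
\item[(K3)] For $\ZZ[1/p]$-algebras $A$, there is an \'etale Chern class $K_3(A;R)\to H^1_{\mathrm{et}}(A,R(2))$, natural in $A$ and compatible with reduction of the coefficients. It is an isomorphism for $A=\ZZ[1/m]$ with $p\mid m$ (Soul\'e, Levine, Merkurjev--Suslin).
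\item[(K4)] The map $K_3(\ZZ_p;R)\to\lim_nK_3(\ZZ/p^n;R)$ is an isomorphism \cite{Panin}, \cite[Theorem C]{HM}.
\end{enumerate}

Conjugation on $\OO\cong\ZZ^4$ defines compatible homomorphisms $\bG\to SL_4(\ZZ[P^{-1}])$ and $\bS\to SL_4(\ZZ/p^n)$. The latter are continuous. By (K1) and (K4), we obtain a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
H_3(\bG,R)\ar[r]\ar[d] & K_3(\ZZ[P^{-1}];R)\ar[d]\\
H_3(\bS,R)\ar[r,"\mathrm{reg}"] & K_3(\ZZ_p;R).
\end{tikzcd}
\end{equation}

Complex conjugation acts by $-1$ on $\FF_p(-1)$. So Tate's global Euler characteristic formula shows that $H^1_{\mathrm{et}}(\ZZ[1/p],\FF_p(-1))\neq0$. Fix a nonzero class $\kappa$ in this group.

\begin{lemma}\label{lem:reciprocity}
Let $\ell$ be a prime with $\nu_p(\ell-1)=k\geq1$, such that $\kappa$ is nonzero in $H^1(\QQ_\ell,\FF_p(-1))$. Then a generator $y$ of $K_3(\ZZ[1/\ell];R)\cong R$ has image of order $p^k$ in $K_3(\ZZ_p;R)$.
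\end{lemma}
\begin{proof}
The reduction of $y$ modulo $p$ has Bockstein $p^{k-1}$ times that of $y$, which is nonzero. By (K2) and (K3), the Chern class $u\in H^1_{\mathrm{et}}(\ZZ[1/p\ell],\FF_p(2))$ of this reduction is nonzero. The same facts give $H^1_{\mathrm{et}}(\ZZ[1/p],\FF_p(2))=0$. So $u$ is ramified at $\ell$.

The local invariants of $u\cup\kappa\in H^2(\QQ,\mu_p)$ sum to zero. They vanish at $\infty$, since $p$ is odd, and at primes other than $p$ and $\ell$, since both classes are unramified there. At $\ell$, the class $\kappa$ spans the unramified line, whose annihilator under local duality is again the unramified line. So the invariant at $\ell$ is nonzero. Therefore the invariant at $p$ is nonzero, and $u$ is nonzero in $H^1(\QQ_p,\FF_p(2))$.

Since $p\geq5$, the groups $H^0(\QQ_p,\FF_p(2))$ and $H^2(\QQ_p,\FF_p(2))$ vanish. By the local Euler characteristic formula, $H^1(\QQ_p,R(2))$ is free of rank one over $R$, with reduction $H^1(\QQ_p,\FF_p(2))$. So the Chern class of $y$ generates it. The map from $K_3(\ZZ[1/\ell];R)$ to this group factors through $K_3(\ZZ_p;R)$, which proves the lemma.
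\end{proof}

\subsection{The Eisenstein ideal.}

For $r\mid N$, forgetting $L_0$ or $L_1$ gives two degeneracy maps $B_N\to B_{N/r}$. Let $B_N^{\new}$ be the common kernel of $\deg$ and all the degeneracy maps. Write $\varphi$ for Euler's function.

\begin{prop}\label{prop:eis}
Suppose that no prime factor of $N$ is $-1$ modulo $p$. Then there is a finite set $\Sigma\subset P$ of primes not dividing $N$ such that
\[\varphi(N)\,B_N^{\new}\subseteq\sum_{r\in\Sigma}B_N^{\new}\,(T_r-1-r).\]
\end{prop}
\begin{proof}
Since $B_N^{\new}$ is Noetherian, it suffices to prove this using all $r\in P$ with $r\nmid N$. We may also tensor with $\ZZ_p$.

The Eichler--Jacquet--Langlands correspondence \cite{JL} identifies $B_N^{\new}\otimes\mathbb C$ with the new subspace of $S_2(\Gamma_0(pN))$. It respects the operators $T_r$ for $r\nmid pN$. For $v\mid pN$, the Atkin--Lehner involution of $\Gamma\backslash\mathcal L$ at $v$ corresponds to $\pm U_v$. For each tuple of signs $\epsilon=(\epsilon_v)_{v\mid pN}$, let $\mathbb T_\epsilon$ be the $\ZZ_p$-algebra generated by the classical Hecke operators on the span of the newforms with $U_v=\epsilon_v$. As $p$ is odd, $B_N^{\new}\otimes\ZZ_p$ is a direct sum of modules over the rings $\mathbb T_\epsilon$. Let $\mathfrak e\subseteq\mathbb T_\epsilon$ be the ideal generated by our elements $T_r-1-r$. We must show that $\varphi(N)\in\mathfrak e$.

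The $p$-adic Galois representations of the newforms give a continuous trace function with value $T_r$ at a Frobenius element for $r$. The ideal $\mathfrak e$ is closed and $P$ is cofinite. By Chebotarev's theorem, the trace is congruent modulo $\mathfrak e$ to $1+\chi$, where $\chi$ is the cyclotomic character. Hence $\mathfrak e$ contains $T_r-1-r$ for every $r\nmid pN$, and $\mathbb T_\epsilon/\mathfrak e$ is a quotient of $\ZZ_p$. Suppose that it surjects onto $\ZZ/p^m$, with $m\geq1$. It remains to show that $m\leq\nu_p(\varphi(N))$.

Some newform with signs $\epsilon$ has semisimplified residual representation $1\oplus\bar\chi$. At each $v\mid pN$, its local semisimplification is $\mu_v\oplus\mu_v\bar\chi$, where $\mu_v$ is unramified with Frobenius eigenvalue $\epsilon_v$ \cite[Theorem 3.1]{DDT}. For $v\mid N$ this gives $\epsilon_v(1+v)\equiv1+v$, so $\epsilon_v=1$. For $v=p$, the character $\bar\chi$ is ramified, so $\mu_p$ is trivial and $\epsilon_p=1$.

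Let $G$ be the Eisenstein series of weight $2$ on $\Gamma_0(pN)$ with Fourier coefficients
\[a_0(G)=\pm\frac{(p-1)\varphi(N)}{24},\qquad a_n(G)=\sum_{d\mid n,\ (d,pN)=1}d\quad(n\geq1).\]
We have shown that $T_n\mapsto a_n(G)$ defines a homomorphism from the cuspidal Hecke algebra of level $pN$ to $\ZZ/p^m$. That algebra is a free abelian group, dual to the cusp forms with integer Fourier coefficients. So there is such a cusp form $f$ with $a_n(f)\equiv a_n(G)\pmod{p^m}$ for all $n\geq1$.

If $m>\nu_p(\varphi(N))$, then $(G-f)/a_0(G)$ has a $p$-integral Fourier expansion congruent to $1$ modulo $p$. A form on $\Gamma_0(pN)$ is a $p$-adic modular form of the same weight and tame level $N$. A $p$-adic modular form congruent to $1$ modulo $p$ has weight divisible by $p-1$ \cite{Serre,Katz}. So $p-1$ divides $2$, a contradiction.
\end{proof}

\section{A fundamental cycle of rational quaternions.}\label{sec:cycle}

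\subsection{The choice of level.}

\begin{definition}\label{def:admissible}
Let $\ell,q\in P$ and $k\geq1$. The level $N=\ell q$ is \emph{admissible of depth $k$} if the following conditions hold.
\begin{enumerate}
\item We have $\nu_p(\ell-1)=k$, and $\kappa$ is nonzero in $H^1(\QQ_\ell,\FF_p(-1))$.
\item We have $q\not\equiv\pm1\pmod p$.
\item There are a quadratic field $F\subset D$ in which $\ell$ splits, and elements $\alpha,\beta\in F\cap\OO$ of norms $\ell$ and $q$, such that $\beta/\bar\beta$ is not a $p$th power modulo the prime $(\alpha)$ of $F$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:exist}
For each $k\geq 1$, there are infinitely many admissible levels of depth at least $k$.
\end{prop}
\begin{proof}
Choose an imaginary quadratic field $F$ in which $p$ is inert, and embed it in $D$. The order $\mathfrak o=F\cap\OO$ is maximal at $p$, so its ring class field $H$ is unramified at $p$. Hence $H'=H(\mu_{p^k})$ has Galois group $\Gal(H/\QQ)\times(\ZZ/p^k)^\times$ over $\QQ$. A prime which splits completely in $H$, and does not divide the discriminant of $\mathfrak o$, is the norm of an element of $\mathfrak o$ \cite[\S9]{Cox}. Choose such a prime $q\in P$ with $q\equiv2\pmod p$. Write $q=\beta\bar\beta$, and put $b=\beta/\bar\beta$.

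Consider two homomorphisms from the absolute Galois group of $H'$ to $\ZZ/p$. The first is the Kummer character of $b$. It is nonzero, since it is ramified above $q$. The second is the restriction of $\kappa$. A central element of $\Gal(H'/\QQ)$ acts on $\FF_p(-1)$ by a nontrivial scalar, so $H^1(\Gal(H'/\QQ),\FF_p(-1))=0$. By inflation and restriction, the second homomorphism is also nonzero.

Both kernels are normal in the absolute Galois group of $\QQ$; for the first, use $\bar b=b^{-1}$. No group is the union of two proper subgroups, so some element lies outside both kernels. By Chebotarev's theorem, infinitely many $\ell\in P$ split completely in $H'$ and have Frobenius outside both kernels. For all but finitely many of them, $\ell q$ is admissible of depth $\nu_p(\ell-1)\geq k$.
\end{proof}

\begin{example}\label{ex:22}
Let $p=5$, and suppose that $2,11\in P$. We can take $\kappa$ to be the Kummer class of $(1+\sqrt5)/2$. This number is $4$ or $8$ modulo a prime above $11$, while the nonzero fifth powers modulo $11$ are $\pm1$. All maximal orders of $D$ are conjugate, so $\OO$ contains the integers of $\QQ(\sqrt{-7})$. Take $\alpha=2+\sqrt{-7}$ and $\beta=(1+\sqrt{-7})/2$. Then $\beta/\bar\beta\equiv7\pmod\alpha$. So $N=22$ is admissible of depth one.
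\end{example}

\subsection{Construction of the cycle.}

\begin{theorem}\label{thm:cycle}
Let $N=\ell q$ be admissible of depth $k$, let $R=\ZZ/p^k$, and choose $\Sigma$ as in Proposition \ref{prop:eis}. Then the composite \eqref{eq:degree} is surjective, and the map $\mathrm{reg}$ in \eqref{eq:square} is injective.
\end{theorem}
\begin{proof}
\emph{Step 1: the complex $\CC$.} Let $v\in\{\ell,q\}$. Homothety classes of elements of $\mathcal L_v$ are the oriented edges of the Bruhat--Tits tree at $v$. Form a graph $\mathcal G_v$ with two copies of the vertex set of the tree, and with one edge for each oriented edge, joining its source in the first copy to its target in the second. The tree is bipartite, so $\mathcal G_v$ is a disjoint union of two trees. Each is preserved by matrices whose determinant has even valuation.

The homothety coinvariants of $\ZZ_{(p)}[\mathcal L_v]\otimes_{\A^{(v)}}\mathcal K^{(v)}$ form the cellular chain complex of $\mathcal G_v$. Let $\mathcal V$ be the restricted product, over $r\in P$ with $r\nmid N$, of the sets of homothety classes of lattices. Put
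\[Y=\mathcal G_\ell\times\mathcal G_q\times\mathcal V.\]
Then $\CC$ is the Koszul complex of the operators $T_r-1-r$, for $r\in\Sigma$, acting on the chain complex $C_*(Y;\ZZ_{(p)})$.

The complex $C_*(Y;\ZZ_{(p)})_{\bG}$ computes the equivariant homology of $Y$. Its top term is $B_N$, in degree two, and the differential out of that term consists of the four degeneracy maps. So $H_2^{\bG}(Y;\ZZ_{(p)})=B_N^{\new}$. We therefore have maps
\begin{equation}\label{eq:new}
B_N^{\new}\longrightarrow H_2(\CC_{\bG})\longrightarrow H_2(\bG,\ZZ_{(p)}).
\end{equation}
The Koszul differential shows that the first map kills $B_N^{\new}(T_r-1-r)$ for $r\in\Sigma$. We have $\nu_p(\varphi(N))=k$. By Proposition \ref{prop:eis}, the image of the first map is killed by $p^k$.

\emph{Step 2: a $2$-cycle.} The commuting elements $\alpha^2$ and $\beta^2$ of $\OO[1/N]^\times$ define a homomorphism $\ZZ^2\to\bG$. They fix the base point of $\mathcal V$, and their norms are squares. So they preserve a component $Y_0$ of $Y$, which is contractible. Let $c\in B_N^{\new}$ be the image of a generator under
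\[H_2(\ZZ^2)\cong H_2^{\ZZ^2}(Y_0)\longrightarrow H_2^{\bG}(Y;\ZZ_{(p)}).\]
The image of $c$ in $H_2(\bG,\ZZ_{(p)})$ is the class of the commuting pair $(\alpha^2,\beta^2)$.

Let $\theta\in K_2(\ZZ[P^{-1}])_{(p)}$ be the image of this class under the conjugation representation. It comes from $K_2(\ZZ[1/N])$, so its tame symbols vanish away from $\ell$ and $q$. The tame symbol at $q$ also vanishes, because $(\FF_q^\times)_{(p)}=0$.

Put $a=\alpha/\bar\alpha$ and $b=\beta/\bar\beta$. On $D\otimes F$, conjugation by $\alpha$ and by $\beta$ can be simultaneously diagonalized, with eigenvalues $(1,1,a,a^{-1})$ and $(1,1,b,b^{-1})$. By the formula for commuting diagonal matrices \cite[\S8]{Milnor}, the image of $\theta$ in $K_2(F)_{(p)}$ is, up to inversion,
\[\{a^2,b^2\}\{a^{-2},b^{-2}\}=\{a,b\}^8 .\]
Since $\ell$ splits in $F$, the tame symbol of $\theta$ at $\ell$ can be computed at the prime $(\alpha)$. There $a$ is a uniformizer and $b$ is a unit, so the symbol is $b^{\pm8}$ modulo $\alpha$. By admissibility, it generates $(\FF_\ell^\times)_{(p)}\cong R$.

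\emph{Step 3: a $3$-cycle.} By Step 1, the image of $c$ in $H_2(\CC_{\bG})$ is killed by $p^k$. The complex $\CC_{\bG}$ is free over $\ZZ_{(p)}$, so this image is the Bockstein of a class $z\in H_3(\CC_{\bG}\otimes R)$. Let $y$ be the image of $z$ in $K_3(\ZZ[P^{-1}];R)$. The Bockstein of $y$ is $\theta$. By (K2) and Step 2, $y$ comes from a generator of $K_3(\ZZ[1/\ell];R)$. By Lemma \ref{lem:reciprocity}, its image in $K_3(\ZZ_p;R)$ has order $p^k$.

By \eqref{eq:square}, the image of $z$ in $H_3(\bS,R)\cong R$ is thus an element whose regulator has order $p^k$. This element must be a generator, and $\mathrm{reg}$ must be injective.
\end{proof}

\begin{corollary}\label{cor:alg}
Let $N$ be admissible of depth at least $k$. On discrete $\MS$-modules killed by $p^k$, the morphism $h$ of Definition-Proposition \ref{dp:h} has a retraction $\rho$ which is a morphism of $\delta$-functors. In particular, the restriction $H^*(\MS,V)\to H^*(\Gamma,V)$ is injective for every finite discrete $\MS$-module $V$ of $p$-power order.
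\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:cycle} and Proposition \ref{prop:criterion}, with $k$ replaced by the depth of $N$. The last assertion follows from Proposition \ref{prop:exist} and the factorization in Definition-Proposition \ref{dp:h}.
\end{proof}

\section{Derived Hecke eigenforms over topological spaces.}\label{sec:top}

\subsection{Hecke operators on elliptic homology of level $N$.}

From now on $MU$ is localized at $p$, and ``comodule'' means graded $MU_*MU$-comodule. Write $\Ext^{s,t}(M)$ for $\Ext^{s,t}_{MU_*MU}(MU_*,M)$, and let $I_2$ be the invariant ideal $(p,v_1)$.

Let $\Ell^N_*$ be the ring of weakly holomorphic modular forms for $\Gamma_0(N)$ over $\ZZ_{(p)}$, with weight $j$ in degree $2j$. It is a Landweber exact $MU_*$-algebra. So is $E_*$, where $E$ is the Morava $E$-theory of the formal group of $C$ over $\FF_{p^2}$. Hence the functors
\[\Ell^N_*(M)=\Ell^N_*\otimes_{MU_*}M,\qquad E_*(M)=E_*\otimes_{MU_*}M\]
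are exact on comodules. On $M=MU_*X$ they give $\Ell^N_*(X)=\mathit{TMF}_0(N)_*(X)_{(p)}$ and $E_*X$.

A comodule determines quasicoherent sheaves on the moduli stack of formal groups. An element $f\in\Ell^N_t(M)$ is a section of the pullback of one of these sheaves to the moduli stack of elliptic curves with $\Gamma_0(N)$-structure. A quasi-isogeny $\phi$ of degree in $\ZZ[P^{-1}]^\times$ induces an isomorphism of formal groups, so sections can be pulled back along it.

An element $a\in\A_N$ assigns to a curve $C'$ with level structure, \'etale locally, a formal combination $\sum n_i[\phi_i:C'\to C'_i]$ of such quasi-isogenies to curves with level structure. The formula
\[(af)(C')=\sum n_i\,\phi_i^*f(C_i')\]
makes $\Ell^N_t(M)$ a left $\A_N$-module, naturally in $M$. This is the usual geometric definition of the Hecke action; compare \cite{Davies}. At level one, $T_r$ and $\Psi_r$ are the operations written $r\tilde T_r$ and $\Psi^r$ in \cite{CS}.

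\begin{definition-proposition}\label{dp:hN}
There is a unique morphism of $\delta$-functors on comodules
\[h_N:\Ext^{s,t}(M)\longrightarrow HH^s\big(\A_N;\Ell^N_t(M)^\lambda\big)\]
which sends a primitive element $m$ to $1\otimes m$.
\end{definition-proposition}
\begin{proof}
A primitive is a global section over the moduli stack of formal groups, so it is fixed by every $\phi^*$. Hence $1\otimes m$ is a $\lambda$-eigenvector. Apply Observation \ref{obs:delta}.
\end{proof}

By the Serre--Tate theorem, $C$ has a universal deformation $\tilde C$ over $E_0$, whose formal group is the universal deformation of that of $C$. For $x\in\mathcal L$, the quasi-isogeny $C\to C_x$ and the level structure lift uniquely, giving $\phi_x:\tilde C\to\tilde C_x$. Put $\ev(f)(x)=\phi_x^*f(\tilde C_x)\in E_t(M)$.

Again by Serre--Tate, an element $\gamma\in\Gamma$ lifts to a quasi-isogeny between $\tilde C$ and its pullback along the automorphism $\gamma$ of $E_0$. On formal groups, this lift is the isomorphism which defines the action of $\gamma\in\MS$ on $E_t(M)$. So $\ev(f)$ is $\Gamma$-equivariant, and we obtain a natural map of $\A_N$-modules
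\[\ev:\Ell^N_t(M)\longrightarrow\mathcal F_N(E_t(M)).\]
It sends primitives to constant functions. Compare \cite{Behrens07}.

\subsection{The detection theorem.}

Let $\mathcal T_k$ be the abelian category of comodules which are killed by $p^k$ and in which each element is killed by a power of $I_2$. For $M\in\mathcal T_k$, the $\GG_2$-module $E_t(M)$ is discrete. There is a standard morphism of $\delta$-functors
\[\mu:\Ext^{s,t}(M)\longrightarrow H^s(\GG_2,E_t(M)).\]
Morava's change-of-rings theorem \cite{Morava} says that $\mu$ is an isomorphism when $M=v_2^{-1}M$.

\begin{theorem}\label{thm:main}
Let $N$ be admissible of depth at least $k$. For $M\in\mathcal T_k$, there is a natural map
\[\rho_N:HH^s\big(\A_N;\Ell^N_t(M)^\lambda\big)\longrightarrow H^s(\GG_2,E_t(M))\]
such that $\rho_N\circ h_N=\mu$.

Consequently, if $X$ is a finite spectrum of type $2$ with $p^kMU_*X=0$, then $H^s(\GG_2,E_tX)$ is a natural direct summand of $HH^s(\A_N;\Ell^N_t(X)^\lambda)$, for all $s$ and $t$.
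\end{theorem}
\begin{proof}
Let $\rho_N$ be the composite of the map induced by $\ev$, the retraction $\rho$ of Corollary \ref{cor:alg}, and one half of the corestriction from $\MS$ to $\GG_2$. This is a morphism of $\delta$-functors on $\mathcal T_k$, and $\rho_N\circ h_N=\mu$ in degree zero. Since $I_2$ is invariant, $\mathcal T_k$ contains the extended comodule on each of its objects. So $\Ext^{*,t}$ is effaceable on $\mathcal T_k$, and Observation \ref{obs:delta} gives $\rho_N\circ h_N=\mu$ in all degrees.

For the second assertion, take $M=v_2^{-1}MU_*X$, for which $\mu$ is an isomorphism. The element $v_2$ is a unit modulo $I_2$ in both $\Ell^N_*$ and $E_*$. So $\Ell^N_*(M)=\Ell^N_*(X)$ and $E_*(M)=E_*X$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $X$ be any finite spectrum, and let $x\in\Ext^{s,t}(MU_*X)$ have nonzero image in $H^s(\GG_2,E_tX)$. Then $h_N(x)\neq0$ for every admissible level $N$ of sufficiently large depth.
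\end{corollary}
\begin{proof}
Put $M_j=MU_*X/I_2^jMU_*X$, an object of $\mathcal T_j$. The groups $H^*(\GG_2,E_t(M_j))$ are finite, so their limit is $H^*(\GG_2,E_tX)$. Choose $j$ such that $x$ is nonzero in $H^s(\GG_2,E_t(M_j))$. Now apply Theorem \ref{thm:main} and the naturality of $h_N$.
\end{proof}

\begin{example}
The group $\GG_2$ has $p$-cohomological dimension $4$. If $MU_*X$ is that of a generalized Moore spectrum of type $2$, then $H^s(\GG_2,E_tX)=0$ unless $2p-2$ divides $t$. So the descent spectral sequence has no differentials or extensions, and Theorem \ref{thm:main} realizes the groups $\pi_*L_{K(2)}X$ themselves as derived eigenforms.

For instance, $\pi_*L_{K(2)}V(1)$ is free over $\FF_p[v_2^{\pm1}]$, with $1,3,4,3,1$ generators in filtrations $0,\dots,4$ \cite[\S6.3]{Ravenel}. At $p=5$, with $2,11\in P$, Example \ref{ex:22} shows that all twelve families are derived eigenforms in the modular forms of level $22$ modulo $(5,E_4)$.
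\end{example}

\begin{remark}
Take $X=S^0$, and write $M_j^!=\Ell^N_{2j}$. Applying $\Ell^N_0$ to a Yoneda extension representing $x\in\Ext^{s,2j}(MU_*)$ gives a class in
\[\Ext^s_{\A_N}(M_0^!,M_j^!)=HH^s\big(\A_N;\Hom(M^!_0,M^!_j)\big).\]
Its pullback along the eigenform $1:\lambda\to M_0^!$ is $h_N(x)$. So under the hypotheses of Corollary \ref{cor:all} it is nonzero. These are higher-degree counterparts, at level $N$, of the classes of degree one studied in \cite{CS}.
\end{remark}

\subsection{The $K(2)$-local sphere as a retract.}

For any set $S$ of primes not containing $p$, put $\Gamma_S=\OO[S^{-1}]^\times$ and
\[Q(S)=E^{h(\Gamma_S\rtimes\Gal)},\]
the homotopy fixed points of a discrete group. Behrens proved that $Q(\{\ell\})$ is the $K(2)$-localization of his spectrum $Q(\ell)$ \cite{Behrens07}.

We use the descent spectral sequence $H^s(\GG_2,E_tZ)\Rightarrow\pi_{t-s}Z$ for $K(2)$-locally small spectra $Z$ \cite{DH,HS}. It maps to the homotopy fixed point spectral sequence of $(E\wedge Z)^{h\Gamma}$, by restriction on $E_2$-terms.

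\begin{theorem}\label{thm:retract}
The unit $\iota:L_{K(2)}S^0\to Q(P)$ has a retraction. Hence $L_{K(2)}X$ is a natural retract of $L_{K(2)}(Q(P)\wedge X)$ for every spectrum $X$.
\end{theorem}
\begin{proof}
Write $Q=Q(P)$. Choose a tower of type $2$ generalized Moore spectra $W_j$ such that $L_{K(2)}S^0$ is the homotopy limit of the spectra $Y_j=L_{K(2)}W_j$ \cite[Proposition 7.10]{HS}. Each $Y_j$ has finite homotopy groups. Let $Z_j$ be its Brown--Comenetz dual. Then, naturally in the spectrum $T$,
\begin{equation}\label{eq:BC}
[T,Y_j]\cong\Hom\big(\pi_0(T\wedge Z_j),\QQ/\ZZ\big).
\end{equation}

Fix $j$ and put $Z=Z_j$. We claim that $\pi_0Z\to\pi_0(Q\wedge Z)$ is injective. We have $Z\simeq\mathbb I\wedge DW_j$, where $DW_j$ is the Spanier--Whitehead dual and $\mathbb I$ is the Gross--Hopkins dual of the sphere. The spectrum $\mathbb I$ is $K(2)$-locally invertible, with Morava module $\Sigma^2E_*$ twisted by the determinant \cite{HG,Strickland}. So $Z$ is $K(2)$-locally small, $L_{K(2)}S^0\wedge Z\simeq Z$, and the groups $E_tZ$ are finite. Moreover, $E_*Z$ is generated over $E_*$ by one homogeneous element, on which the central subgroup $\mu_{p-1}\subset\MS$ acts by a character.

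Choose a prime $g\in P$ which is a primitive root modulo $p$. It is central in both $\Gamma$ and $\MS$. The description of $E_*Z$ shows that $g-1$ acts invertibly on $E_tZ$ unless $t$ lies in one particular residue class modulo $2p-2$. Central elements act trivially on group cohomology. So $H^*(\GG_2,E_tZ)$ and $H^*(\Gamma,E_tZ)$ vanish outside that residue class. Hence in both spectral sequences $d_r=0$ for $2\leq r<2p-1$, and no class of filtration at most $4$ is hit by a differential.

A nonzero element of $\pi_0Z$ is detected by a nonzero class in $H^s(\GG_2,E_sZ)$ with $s\leq4$. By Corollary \ref{cor:alg}, and because $\MS$ has index two in $\GG_2$, this class is nonzero in $H^s(\Gamma,E_sZ)$. It is not hit by a differential, so the element is nonzero in $\pi_0(E\wedge Z)^{h\Gamma}$. The map $Z\to(E\wedge Z)^{h\Gamma}$ factors through $Q\wedge Z$, which proves the claim.

By \eqref{eq:BC}, the map $\iota^*:[Q,Y_j]\to[L_{K(2)}S^0,Y_j]$ is a continuous surjection of compact groups. So the maps $Q\to Y_j$ extending the canonical map $L_{K(2)}S^0\to Y_j$ form a nonempty compact set. The transition maps in $j$ are continuous, so the inverse limit of these sets is nonempty. By the Milnor sequence, an element of the limit lifts to a map $Q\to L_{K(2)}S^0$. Its composite with $\iota$ is the identity, because $\pi_0L_{K(2)}S^0=\lim_j\pi_0Y_j$.
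\end{proof}

\section{Why higher level and infinitely many primes are needed.}\label{sec:sharp}

Let $\xi$ be a generator of $H^3(\bS,\ZZ_p)\cong\ZZ_p$. The group $\Gal$ acts on $\bS$ by conjugation by an element of $D^\times$, so it preserves the orientation and fixes $\xi$. The group $\MS$ is the product of $1+p\ZZ_p$ with a central extension of $\bS$ by $\mu_{p-1}$, so inflation from $\bS$ to $\MS$ is split injective. Thus $\xi$ defines a class of infinite order in $H^3(\GG_2,\ZZ_p)$, and a nonzero class in $H^3(\GG_2,\FF_{p^2})=\pi_{-3}L_{K(2)}V(1)$.

\begin{lemma}\label{lem:xi}
Let $S$ be any set of primes not containing $p$, and put $\bG_S=\Gamma_S/\ZZ[S^{-1}]^\times$.
\begin{enumerate}
\item The class $\xi$ evaluates to zero on $H_3(\bG_S,\ZZ_{(p)})$.
\item If no prime in $S$ is $1$ modulo $p^k$, then $p^{k-1}\xi$ restricts to zero in $H^3(\bG_S,\ZZ/p^k)$. So the last assertion of Corollary \ref{cor:alg} fails for $\Gamma_S$.
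\end{enumerate}
\end{lemma}
\begin{proof}
The square \eqref{eq:square} exists for any $S$. By Theorem \ref{thm:cycle} and Proposition \ref{prop:exist}, $\mathrm{reg}$ is injective for arbitrarily large $k$. It is then injective for all $k$: the inclusion $\ZZ/p^k\subset\ZZ/p^{k'}$ induces an injection on $H_3(\bS,-)$, and $\mathrm{reg}$ is natural in the coefficients.

Now (1) follows from $K_3(\ZZ[S^{-1}])_{(p)}=0$. In case (2), the group $K_3(\ZZ[S^{-1}];\ZZ/p^k)$ is killed by $p^{k-1}$, by (K2). So $p^{k-1}\xi$ evaluates to zero on $H_3(\bG_S,\ZZ/p^k)$. Since $\ZZ/p^k$ is self-injective, the restricted class is zero.
\end{proof}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item At level one, $h_1$ kills the nonzero class $\xi\in\pi_{-3}L_{K(2)}V(1)$.
\item If $S$ is finite, then $\pi_{-3}L_{K(2)}S^0\to\pi_{-3}Q(S)$ is not injective.
\end{enumerate}
\end{theorem}
\begin{proof}
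(1) The sum of the supersingular curves, each divided by the order of its automorphism group, is a $\lambda$-eigenvector in $B_1$. Its degree is $(p-1)/24$, which is a unit. So $B_1=\lambda\oplus B_1^{\new}$. By Proposition \ref{prop:eis} and Nakayama's lemma, some element of $\ker\lambda$ acts as the identity on $B_1^{\new}$. As $\A_1$ is commutative, it follows that
\[\Tor_*^{\A_1}(B_1,\lambda)=\Tor_*^{\A_1}(\lambda,\lambda).\]
This is an exterior algebra on a free $\ZZ_{(p)}$-module. So every class in $\Tor_3^{\A_1}(B_1/p,\lambda)$ lifts to $\Tor_3^{\A_1}(B_1,\lambda)$.

The group $HH^3(\A_1;\mathcal F_1(\FF_p)^\lambda)$ is the linear dual of $\Tor_3^{\A_1}(B_1/p,\lambda)$. The class $h(\xi)$ is the functional
\[\Tor_3^{\A_1}(B_1/p,\lambda)\longrightarrow H_3(\Gamma,\FF_p)\xrightarrow{\ \xi\ }\FF_p .\]
The first map is induced by the augmentation of $\LL\otimes^{\mathrm L}_{\A_1}\lambda$, so it is also defined integrally. By Lemma \ref{lem:xi}(1), $h(\xi)=0$.

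The Hasse invariant has simple zeros, so $\Ell^1_0(V(1))$ is the ring of functions on the reduced supersingular locus. Thus $\ev$ identifies it with the Galois invariants of $\mathcal F_1(\FF_{p^2})$, which are a direct summand as a Hecke module. By Observation \ref{obs:delta}, $\ev$ carries $h_1(\xi)$ to $h(\xi)$. Hence $h_1(\xi)=0$.

(2) Enlarging $S$ if necessary, we may assume that it contains a prime $r$. The map $H^3(\GG_2,\ZZ_p)\to H^3(\GG_2,E_0)=\pi_{-3}L_{K(2)}S^0$ is injective, by \cite[Theorem B]{BSSW} and Galois descent. So $\xi$ gives a homotopy class of infinite order.

The groups $\Gamma_S$ and $\bG_S$ act cocompactly on finite products of buildings, with finite stabilizers of order prime to $p$. So their $p$-local homology is finitely generated, and their $p$-local cohomological dimension is finite. By Lemma \ref{lem:xi}(1) and universal coefficients, $\xi$ restricts to a torsion class in $H^3(\bG_S,\ZZ_p)$. Hence a nonzero multiple of $\xi$ has filtration greater than $3$ in $\pi_{-3}Q(S)$.

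That part of $\pi_{-3}Q(S)$ has a finite filtration by subquotients of the groups $H^s(\Gamma_S,E_{s-3})$ with $s>3$. These vanish for even $s$. For odd $s$, the central element $r$ shows that they are killed by $r^{(s-3)/2}-1$. So the image of $\xi$ in $\pi_{-3}Q(S)$ has finite order, and the map is not injective.
\end{proof}

\end{document}
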